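\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Near-Tight Bounds on Moving Silhouettes\\ and Free Lines of Fat Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The outline of a polyhedral scene with $n$ edges can change $\Theta(n^3)$ times while the viewpoint travels along a line, and the set of lines that miss the scene can have complexity $\Theta(n^4)$. We show that fatness alone removes a factor of almost $n$ from both quantities: they are $O(n^{2+\eps})$ and $O(n^{3+\eps})$ for every $\eps>0$. The polyhedra may have any sizes and orientations, they may overlap, and they need not be convex. Neither exponent can be lowered. We also construct $n$ pairwise disjoint unit balls whose free lines have complexity $\Omega(n^3)$. This improves on the quadratic lower bound and nearly matches the upper bound of Agarwal, Aronov, Koltun and Sharir.
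\end{abstract}

\section{Introduction}

The outline of a scene is the part of its silhouette that is seen against the background. Rendering from a moving camera, or computing the shadow of an extended light source, involves the outlines from a whole family of viewpoints. The outlines from all viewpoints at infinity are recorded by a single object, the boundary of the set of \emph{free lines}, which are the lines that do not penetrate the scene. The size of this set is governed by the number of free lines that touch the scene four times.

For a single viewpoint, there are theorems explaining why silhouettes are much smaller than the worst case suggests. Kettner and Welzl~\cite{KW} and Alt et al.~\cite{AGG} treat convex polyhedra. Glisse and Lazard~\cite{GL08} prove an average bound of $O(\sqrt n)$ for meshes that approximate a fixed, possibly non-convex, surface.

Less is known for families of viewpoints. A scene with $n$ edges can have $\Theta(n^3)$ changes of outline along a line of viewpoints, and $\Theta(n^4)$ free lines touching four edges; see~\cite{BDEG,EGHZ,Pel}. The standard examples are gratings of long thin slats. Near-cubic bounds on free lines are known for some special shapes. Halperin and Sharir~\cite{HS} and Pellegrini~\cite{Pel} obtain one for polyhedral terrains. De Berg, Everett and Guibas~\cite{BEG} obtain one for homothetic copies of a convex polytope of constant size, whose shadows are pseudodisks. Agarwal, Aronov, Koltun and Sharir~\cite{AAKS} prove $O(n^{3+\eps})$ for unit balls, and Rubin~\cite{Rub} extends this to arbitrary balls. Glisse and Lazard~\cite{GL12} give a cubic lower bound that uses balls of different radii. They also show that fatness is no help for free line \emph{segments}, whose complexity can be $\Theta(n^4)$ among disjoint unit balls. To our knowledge, no exponent below $4$ was known for free lines among fat polyhedra, or even among arbitrary cubes, and no superquadratic lower bound was known for unit balls.

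Our aim is to determine how much fatness helps. We prove that the outline of a fat polyhedral scene changes $O(n^{2+\eps})$ times along any line, and that its free lines have complexity $O(n^{3+\eps})$. These are worst-case bounds. They involve no underlying surface and no assumption on sizes or density. We also prove that the cubic order is reached by pairwise disjoint unit balls, and by pairwise disjoint unit cubes.

The upper bound follows the charging scheme of Halperin and Sharir~\cite{HS}, which relies on the sampling argument of Clarkson and Shor~\cite{CS}. That scheme follows the crossing point of two edges after it has disappeared behind a third object, and it breaks down if the point soon comes out on another side. The same obstacle arises for unions of cubes~\cite{PSS} and of fat tetrahedra~\cite{ES}. Our main lemma overcomes it by showing that a nearly uncovered crossing point can rarely turn by a fixed angle around a corner of the picture.

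Section~\ref{sec:def} fixes the terminology and recalls two known bounds. The results are stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:concl} discusses what remains open.

\section{Definitions}\label{sec:def}

\subsection{Outlines and free lines}

A \emph{scene} is a finite collection of compact polyhedral solids in $\R^3$. The solids may be non-convex and may intersect. A line or a ray is \emph{free} if it misses the interior of every solid. The \emph{outline} from a viewpoint $V$ is the boundary of the set of directions of the rays from $V$ that meet the scene.

Lines form a four-dimensional manifold, on which meeting a given line is one equation. A common transversal of four lines is \emph{simple} if the four equations have linearly independent differentials at it. By the implicit function theorem, a simple transversal survives small perturbations of the four lines.

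A \emph{free quadritangent} is a free line that meets exactly four edges, each at one point of its relative interior, and that is a simple transversal of their supporting lines. In general position, every other vertex of the set of free lines passes through a vertex of a solid, and there are trivially $O(n^3)$ of those. So we measure the complexity of the set of free lines by the number of free quadritangents. For balls, a free quadritangent is a free line tangent to exactly four balls, where the four tangency equations have independent differentials.

Let the viewpoint move along a line $\lambda$. An \emph{outline event} is a free ray with origin on $\lambda$ that meets exactly three edges, each at one relative interior point other than the origin, and whose line is a simple transversal of $\lambda$ and of these three edges. In general position, the other combinatorial changes of the outline occur when a vertex is seen on an edge or a face is seen edge-on. They number $O(n^2)$.

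\subsection{Two known bounds}

Matou\v{s}ek et al.~\cite{MPSSW} prove that the union of $m$ triangles in the plane, with all angles at least a fixed $\theta>0$, has $O(m\log\log m)$ vertices. We use this in the following form.

\begin{lemma}\label{lem:fat}
Fix $\theta,\eps>0$ and an integer $\kappa$. Among $m$ closed triangles with all angles at least $\theta$, there are $O(m^{1+\eps})$ pairs of sides whose relative interiors cross at a point contained in at most $\kappa$ triangles.
\end{lemma}

Indeed, perturb the triangles into general position and keep each with probability $1/2$. Every such crossing becomes a vertex of the union with probability at least $2^{-\kappa}$.

A sequence is \emph{$r$-sparse} if equal terms are always at least $r$ positions apart. An \emph{$(r,s)$-formation} is a concatenation of $s$ permutations of the same $r$ symbols.

\begin{lemma}[Klazar~\cite{Kla}; see also Nivasch~\cite{Niv}]\label{lem:klazar}
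Fix $r$, $s$ and $\eps>0$. An $r$-sparse sequence on $m$ symbols that has no $(r,s)$-formation as a subsequence has length $O(m^{1+\eps})$.
\end{lemma}

We also use, without further mention, a consequence of quantifier elimination: a subset of $\R$ defined by a first-order formula of bounded size, with real parameters, has a bounded number of boundary points.

\section{Main results}\label{sec:main}

A convex body is \emph{$\alpha$-fat} if it contains a ball whose radius is $\alpha$ times the diameter of the body. Fix $\alpha>0$ and consider a scene with $n$ edges in total that satisfies the following hypothesis.

\begin{itemize}
\item[(H)] Every edge of every solid lies in some $\alpha$-fat convex body contained in that solid.
\end{itemize}

\begin{theorem}\label{th:moving}
For every $\eps>0$, the number of outline events along any line is $O(n^{2+\eps})$.
\end{theorem}

\begin{theorem}\label{th:free}
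For every $\eps>0$, the number of free quadritangents is $O(n^{3+\eps})$.
\end{theorem}

The constants depend only on $\alpha$ and $\eps$. The next result shows that the cubic order is reached by objects as regular as one could ask for.

\begin{theorem}\label{th:lower}
For every $m\geq2$ there are $3m$ pairwise disjoint unit balls with at least $4m^2(m-1)$ free quadritangents. The same holds for unit cubes.
\end{theorem}

We first discuss the hypothesis and reduce it to a normal form. Theorem~\ref{th:moving} is proved in Section~\ref{sec:proof}, Theorem~\ref{th:free} in Section~\ref{sec:free}, and Theorem~\ref{th:lower} in Section~\ref{sec:lower}.

\subsection{Meaning of the hypothesis}\label{sec:meaning}

Hypothesis (H) asks for some material behind each edge, at the scale of that edge. It holds for $\alpha$-fat convex polytopes with any number of faces. It holds for the boundary of a volume mesh made of $\alpha$-fat tetrahedra, however graded, and the interior edges do not count towards $n$.

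It also covers fine meshes of smooth surfaces. Suppose that, within distance $5l$ of an edge $e$ of length $l$, the solid is the region below the graph of a $1$-Lipschitz function, in some orthonormal frame. Then the solid contains the convex hull of $e$ and the ball of radius $l$ centered $4l$ below an endpoint of $e$. This hull is $\frac16$-fat. In contrast with~\cite{GL08}, there is no lower bound on the lengths of the edges, and no condition on the shape of the faces.

All these cases reduce to tetrahedra. Let $e$ have length $l$ and let $K$ be given by (H). Shrinking $K$ towards an endpoint of $e$ shows that $K$ contains a ball of radius $\alpha l$ lying within distance $l$ of this endpoint. In the interior of this ball, choose a point at distance at least $\alpha l/2$ from the line of $e$. Then choose a second one at distance at least $\alpha l/2$ from the plane through $e$ and the first. These two points and $e$ span a tetrahedron $D_e$ of volume at least $\alpha^2l^3/24$, area at most $4\pi l^2$ and diameter at most $2l$. Hence $D_e$ is $\frac{\alpha^2}{64\pi}$-fat.

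The set $D_e\setminus e$ lies in the interior of the solid. So an outline event, or a free quadritangent, meets $D_e$ in a single point if $e$ is one of its edges, and misses $D_e$ otherwise. Since it is a simple transversal, this situation persists when $\lambda$ and the vertices of the tetrahedra are slightly and independently perturbed.

After renaming $\alpha$, we may thus assume that the scene consists of $n$ $\alpha$-fat tetrahedra, and count only the rays and lines whose edges belong to different tetrahedra. We may also assume that the scene is \emph{generic}: the coordinates of the $4n$ vertices and of two points of $\lambda$ are algebraically independent.

\subsection{Proof of Theorem~\ref{th:moving}}\label{sec:proof}

Fix $\eps\in(0,1)$, and let $V(t)=V_0+tv$ be the viewpoint at time $t$. The plane through $V(t)$ and an edge $e=AA'$ has normal vector
\[
N_e(t)=(A-V_0)\times(A'-V_0)+t\,v\times(A-A').
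\]
The coefficient of $t$ is orthogonal to $v$. Hence, for any three edges, the polynomial
\[
f_{abc}(t)=\det\bigl(N_a(t),N_b(t),N_c(t)\bigr)
\]
has \emph{degree at most two}. Genericity gives the following properties.

\begin{itemize}
\item[(G1)] The line $\lambda$ is skew to all edges and lies in no plane through three vertices. Edges of different tetrahedra are skew.
\item[(G2)] If $a,b,c$ belong to three different tetrahedra, then $f_{abc}$ is non-zero and has simple roots.
\item[(G3)] A line that meets $\lambda$ and three edges of three different tetrahedra meets no other edge.
\end{itemize}

\paragraph{The picture.}
Divide the directions into the six cones spanned by the faces of a cube, oriented so that no outline event has its direction on the boundary of a cone. It suffices to treat one cone. In coordinates centered at $V(t)$, project the half-space $z>0$ by $(x,y,z)\mapsto(x/z,y/z)$. The cone becomes the \emph{window} $W=(-1,1)^2$. The \emph{image} $S_D(t)$ of a tetrahedron $D$ is the projection of its part in this half-space. It is convex, possibly empty or unbounded. A ray enters the interior of $D$ if and only if its projection is interior to $S_D(t)$. The \emph{depth} of a point of $W$ is the number of images that contain it in their interior.

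An edge $e$ of $D$ is \emph{active} at time $t$ if $V(t)\notin D$, the plane through $V(t)$ and $e$ meets $D$ only in $e$, and the projection of $e$ meets $W$. Its \emph{base} $\sigma_e(t)$ is then the closure of the part of this projection that lies in $W$. Let $T_e(t)$ be the closed isosceles triangle with base $\sigma_e(t)$ and base angles
\[
\theta=\alpha/16,
\]
placed on the side of $S_D(t)$. We call this side of $\sigma_e(t)$ the \emph{inner} side. Fatness is used only through the following fact, whose proof we postpone to Lemma~\ref{lem:triangle}:
\begin{equation}\label{eq:tri}
T_e(t)\setminus\sigma_e(t)\ \subset\ \operatorname{int}S_D(t).
\end{equation}

An \emph{event} consists of a time and three active edges, from different tetrahedra, whose bases have a common point in $W$. By (G1) and (G3), the bases cross pairwise at this point, and it is not an endpoint of any of them. The event is \emph{free} if the point has depth $0$. Let $F(n)$ be the maximum number of free events for $n$ generic $\alpha$-fat tetrahedra. The number of outline events is at most $6F(n)$.

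Set
\[
L=\lceil1/\eps\rceil,\qquad \eta_j=\frac{\theta}{2\cdot300^{\,j}}\quad(0\leq j\leq L).
\]
We choose $O(n)$ \emph{critical times}, and call \emph{slabs} the open intervals between consecutive ones. They include two times enclosing all events, and all times at which $V(t)$ is in the plane of a face. They also include $O(1)$ times per edge, chosen so that on each slab an edge is either never active, or always active with a base whose endpoints move continuously and whose direction varies by at most $\eta_L$. During a slab the images move continuously, and their boundaries in $W$ consist of bases.

\paragraph{Arcs.}
An \emph{arc} consists of two edges of different tetrahedra and a closed interval $J$, contained in a slab, during which the relative interiors of their bases cross. We write $p(t)$ for the crossing point. Each edge defines two \emph{anchors}, the two moving endpoints of its base, so there are $12n$ anchors. An anchor is on the boundary of $W$ or is the projection of a vertex. By (G3) and the definition of an active edge, $p(t)$ never coincides with an anchor.

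An arc \emph{turns by $\eta$} around an anchor $o$ if $o$ is defined on $J$ and a continuous determination of the argument of $p(t)-o(t)$ covers an interval of length at least $\eta$ as $t$ ranges over $J$. An edge $e$ \emph{touches} the arc if $p(t)\in T_e(t)$ for some $t\in J$. We can now state the main lemma.

\begin{lemma}\label{lem:main}
Fix $\kappa$. Consider a family of arcs in which arcs with the same two edges have disjoint intervals. Suppose that each arc is touched by at most $\kappa$ edges and turns by $\eta_0$ around some anchor. Then the family has $O(n^{2+5\eps})$ arcs.
\end{lemma}

We first show how the theorem follows. By Lemma~\ref{lem:fat}, only $O(n^{1+\eps})$ free events occur at any one time, so we may ignore those at critical times.

Consider a free event with edges $a,b,c$ at time $t_0$. By (G2), the crossing point of $\sigma_a$ and $\sigma_b$ changes sides with respect to $\sigma_c$. It is therefore in the interior of $T_c$ either just after $t_0$ or just before. We say that the pair $\{a,b\}$ \emph{dives} towards the future or towards the past, accordingly. The event is \emph{good} if one of its three pairs dives in a direction of time in which $f_{abc}$ has no further root. Let $G$ be the number of good events. We prove in Lemma~\ref{lem:bad} that the number of other free events is at most $3G+O(n^{2+\eps})$.

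Let $k\geq2$ be a constant, to be chosen later. From each good event, follow the crossing point $p(t)$ of one such pair $\{a,b\}$, in the direction in which it dives. Stop this \emph{walk} as soon as one of the following happens, with ties going to the first case listed:
\begin{enumerate}
\item a critical time is reached;
\item $p(t)$ reaches an endpoint of $\sigma_a$ or $\sigma_b$;
\item the pair $\{a,b\}$ takes part in its $k$-th new event;
\item $p(t)$ reaches the boundary of $T_c$.
\end{enumerate}
The point $p(t)$ never returns to $\sigma_c$, since $f_{abc}$ has no further root. By~\eqref{eq:tri}, a walk starts at depth $0$ and then stays at positive depth, up to and including its last moment in Cases 3 and 4. Hence two walks with the same pair and the same direction do not overlap. The point enters or leaves the image of a third tetrahedron only at an event. So its depth stays at most $k$, and at most $\kappa=6(k+3)$ triangles $T_e$ contain it in the course of the walk, within the slab.

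In Case 1, apply Lemma~\ref{lem:fat} just before and just after each critical time. This gives $O(n^{2+\eps})$ walks in all. In Case 2, the walk ends at a boundary point of the set of times at which $\sigma_a$ and $\sigma_b$ cross. This gives $O(n^2)$ walks.

In Case 4, the walk is an arc and ends on a leg of $T_c$. Let $o$ be the common endpoint of this leg and of the base. The vector $p-o$ is parallel to the base at the start, and makes an angle $\theta$ with it at the end. The base rotates by at most $\eta_L\leq\theta/2$, so the arc turns by $\eta_0=\theta/2$ around $o$. Lemma~\ref{lem:main}, applied to each direction of time, gives $O(n^{2+5\eps})$ walks.

In Case 3, the walk passes $k$ events of depth at most $k$, and each event is passed by at most six walks. For large $n$, such an event is free in a random subset of $\lfloor n/k\rfloor$ tetrahedra with probability $\Omega(k^{-3})$, because three tetrahedra must be chosen and at most $k$ avoided~\cite{CS}. There are thus $O(k^3F(\lfloor n/k\rfloor))$ such events, with an absolute constant. Altogether,
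\[
F(n)\leq C\,k^2F(\lfloor n/k\rfloor)+O(n^{2+5\eps}),
\]
where $C$ is absolute and the other constant depends on $\alpha$, $\eps$ and $k$. Choosing $k$ with $Ck^{-5\eps}\leq1/2$ gives $F(n)=O(n^{2+5\eps})$ by induction. Since $\eps$ is arbitrary, Theorem~\ref{th:moving} follows.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The idea is to count each arc from all the anchors around which it turns. If there are many of them, the bound for one anchor gets worse, but the arc is counted correspondingly more often.

For an arc $\omega$, let $A_j(\omega)$ be the set of anchors around which it turns by $\eta_j$. Since $|A_0(\omega)|\geq1$ and $|A_L(\omega)|\leq12n$, some $j<L$ satisfies $|A_{j+1}(\omega)|\leq(12n)^\eps|A_j(\omega)|$. We can therefore split the arcs into $O(\log n)$ classes, in each of which there are fixed $j<L$ and $m\geq1$ with
\[
|A_j(\omega)|\geq m\qquad\text{and}\qquad|A_{j+1}(\omega)|\leq2m(12n)^\eps .
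\]
Fix a class. Say that an edge, other than the two edges of $\omega$, \emph{obstructs} $\omega$ if it touches $\omega$ or has an anchor in $A_{j+1}(\omega)$. Each arc is obstructed by at most $\mu=\kappa+2m(12n)^\eps$ edges. Given a set $R$ of edges, call $\omega$ \emph{clean} if both its edges are in $R$ and no edge of $R$ obstructs it. We prove in Lemma~\ref{lem:anchor} that, for any $R$ and any anchor $o$, only $O(|R|\,n^{3\eps})$ clean arcs have $o\in A_j(\omega)$.

Put each edge in $R$ independently with probability $1/\mu$. Then $|R|$ has expectation $6n/\mu$, and each arc is clean with probability at least $\mu^{-2}(1-1/\mu)^\mu\geq1/(4\mu^2)$. Hence $O(\mu\,n^{1+3\eps})$ arcs of the class have $o\in A_j(\omega)$. Summing over the $12n$ anchors counts every arc at least $m$ times. So the class has
\[
O\Bigl(\frac{\mu}{m}\,n^{2+3\eps}\Bigr)=O(n^{2+4\eps})
\]
arcs. Summing over the classes proves the lemma.
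\end{proof}

We now prove the bound for a single anchor, keeping the family of arcs and the terminology of the preceding proof.

\begin{lemma}\label{lem:anchor}
For any $j<L$, any set $R$ of edges and any anchor $o$, the number of clean arcs that turn by $\eta_j$ around $o$ is $O(|R|\,n^{3\eps})$.
\end{lemma}

\begin{proof}
Let $\varphi=\eta_j/30$, so that $\eta_{j+1}=\varphi/10$. We write directions as angles.

\emph{Choice of a ray.}
Fix $\lceil2\pi/\varphi\rceil$ equally spaced directions. For each arc, one of them, $u$, has the following two properties:
\begin{itemize}
\item[(a)] during the arc, $p-o$ takes each of the directions $u-\varphi$, $u$ and $u+\varphi$;
\item[(b)] throughout the arc, the lines of both bases make an angle of at least $2\varphi$ with the lines of direction $u$.
\end{itemize}
To see this, take an interval of length $30\varphi$ covered by the argument of $p-o$. Remove a length $\varphi$ at each end. Also remove the angles within $3\varphi$, modulo $\pi$, of the initial direction of either base. What remains has length at least $16\varphi$ and at most three components, so it contains one of the fixed directions. Property (b) follows because the bases rotate by at most $\eta_L\leq\varphi$.

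It suffices to count the arcs with a given $u$. Let $\Gamma(t)$ be the open ray from $o(t)$ with direction $u$. By (a), each arc contains a boundary point of the set of times at which its two bases cross on $\Gamma$. Hence \emph{each pair of edges forms $O(1)$ arcs}.

\emph{From arcs to a sequence.}
Choose a time such that at most half of the arcs lie entirely before it and at most half entirely after it. The arcs containing this time form a \emph{bundle}. Recurse on each side. The recursion has $O(\log n)$ levels, and the bundles of one level lie in pairwise disjoint intervals of time.

Fix a level, and let $X_1,X_2,\dots$ be the sets of edges used by its non-empty bundles, in chronological order. The arcs of a bundle have distinct pairs of edges. At their common time, their crossing points lie in no other triangle $T_e$ with $e\in R$. By Lemma~\ref{lem:fat}, the $i$-th bundle has $O(|X_i|\,n^\eps)$ arcs. It remains to prove that
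\begin{equation}\label{eq:sum}
\sum_i|X_i|=O(|R|^{1+\eps}).
\end{equation}

Set $\delta=\varphi/4$ and $r=4\lceil1/(\delta\sin\theta)\rceil+3$. List the elements of $X_1$, then those of $X_2$, and so on. Scan this list, and keep a term if it differs from the last $r-1$ terms kept. The resulting sequence $\Sigma$ is $r$-sparse. A run of consecutive discarded terms involves fewer than $r$ edges. These edges form $O(1)$ arcs, so the run contains $O(1)$ complete bundles and has length $O(1)$. By Lemma~\ref{lem:klazar}, \eqref{eq:sum} follows if $\Sigma$ has no $(r,s)$-formation for some constant $s$.

\emph{There is no long formation.}
Suppose that $\Sigma$ contains an $(r,s)$-formation on the edges $b_1,\dots,b_r$. When $\Gamma(t)$ and $\sigma_{b_i}(t)$ are defined and meet in exactly one point, call this point $x_i(t)$. Consider the following statements about $t$, for all indices $i,l$ and both anchors $w$ of $b_i$:
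\[
x_i\text{ is defined};\qquad |x_i-o|\leq|x_l-o|;\qquad |w-x_i|\leq\delta\,|x_l-o|;\qquad x_i\in T_{b_l}.
\]
A statement is false when one of its terms is undefined. The sets of times they define have at most $s_0$ boundary points in total, for a constant $s_0$. Take $s=3(s_0+1)$.

A bundle lists each edge once, so it cannot contain two complete permutations of the formation. Hence the permutations numbered $1,4,7,\dots$ use disjoint groups of bundles, which lie in disjoint intervals of time. One of these intervals, $I$, contains none of the $s_0$ boundary points. Thus all the statements have a constant truth value on $I$, and each $b_i$ belongs to an arc $\omega_i$ whose interval is contained in $I$.

By (a) and (b), the crossing point of $\omega_i$ equals $x_i$ at some time. So every $x_i$ is defined throughout $I$. Renumber the edges so that $x_r$ is farthest from $o$, and let $\rho(t)=|x_r(t)-o(t)|$. We claim that, if $b_i$ is not one of the two edges of $\omega_r$, then
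\begin{equation}\label{eq:far}
|w-x_i|>\delta\rho\quad\text{throughout $I$, for both anchors $w$ of $b_i$.}
\end{equation}

Otherwise $|w-x_i|\leq\delta\rho$ throughout $I$. Let $p$ be the crossing point of $\omega_r$, and use coordinates with origin $o$ and first axis $u$. By (a), for each sign there is a time at which $p=|p|(\cos\varphi,\pm\sin\varphi)$. Both $p$ and $x_r=(\rho,0)$ lie on $\sigma_{b_r}$, so (b) gives
\[
\bigl|\,|p|\cos\varphi-\rho\,\bigr|\leq|p|\sin\varphi\cot2\varphi\leq|p|/2 .
\]
As $\varphi<1/100$, it follows that $2\rho/3\leq|p|\leq3\rho$. The second coordinate of $p$ thus has absolute value at least $\varphi\rho/2$. That of $w$ has absolute value at most $\varphi\rho/4$, and $|p-w|\leq5\rho$. So the second coordinate of the unit vector $(p-w)/|p-w|$ is at least $\varphi/20$ at one of the two times, and at most $-\varphi/20$ at the other. Therefore $\omega_r$ turns by $\varphi/10=\eta_{j+1}$ around $w$, and $b_i$ obstructs $\omega_r$. Since $\omega_r$ is clean, this proves~\eqref{eq:far}.

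Now fix a time in $I$. At least $r-2$ edges $b_i$ satisfy~\eqref{eq:far}. For each of them, $T_{b_i}$ contains a closed half-disk of radius $\delta\rho\sin\theta$ centered at $x_i$. It therefore contains a segment of this length that starts at $x_i$ and has direction $u$ or the opposite one. Cut the segment from $o$ to $x_r$ into $\lceil1/(\delta\sin\theta)\rceil$ equal pieces. By the choice of $r$, three of these edges have their points $x_i$ in the same piece and their segments in the same direction. The last of the three points in that direction, say $x_i$, lies in the triangles of the other two edges.

This remains true throughout $I$, and in particular when $x_i$ is the crossing point of $\omega_i$. At least one of the other two edges is not an edge of $\omega_i$. It touches $\omega_i$, which contradicts the fact that $\omega_i$ is clean.
\end{proof}

Two elementary lemmas, used above, complete the proof of Theorem~\ref{th:moving}.

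\begin{lemma}\label{lem:triangle}
Inclusion~\eqref{eq:tri} holds for every active edge $e$ of an $\alpha$-fat tetrahedron $D$.
\end{lemma}

\begin{proof}
Put the viewpoint at the origin, and denote the projection by $\Pi$ and the third coordinate by $z$. Let $P$ and $P'$ be the points of $e$ that project to the endpoints of $\sigma_e$, with $0<z(P)\leq z(P')$. Since $|\Pi(P)|^2\leq2$, every $Q$ with $z(Q)>0$ satisfies
\[
|\Pi(Q)-\Pi(P)|\leq 2\,|Q-P|/z(Q).
\]
Let $Z=z(P)$, let $\Delta$ be the diameter of $D$, and let $h=\min(\Delta,Z/2)$. The base has length at most $\min(3,2\Delta/Z)\leq6h/Z$.

Shrinking $D$ towards $P$ by the factor $h/\Delta$ shows that $D$ contains a ball of radius $\alpha h$ lying within distance $h$ of $P$. On this ball, $Z/2\leq z\leq3Z/2$. Its horizontal equatorial disk projects to a disk of radius at least $2\alpha h/(3Z)$, lying within distance $4h/Z$ of $\Pi(P)$. Hence $S_D$ contains a point at distance at least $2\alpha h/(3Z)$ from the line of $\sigma_e$, and at most $10h/Z$ from both endpoints. This point and $\sigma_e$ span a triangle contained in $S_D$. Its base angles have sines at least $\alpha/15$, so they exceed $\theta$, and its interior contains $T_e\setminus\sigma_e$.
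\end{proof}

\begin{lemma}\label{lem:bad}
At most $3G+O(n^{2+\eps})$ free events at non-critical times are not good.
\end{lemma}

\begin{proof}
Consider such an event, with edges $a,b,c$, at time $t_0$. As $f_{abc}$ has at most one other root, all three pairs dive towards that root. Suppose that it is in the past; the other case is symmetric. Then $f_{abc}$ does not vanish after $t_0$.

Just after $t_0$, each of the three crossing points is on the outer side of the third base. They are thus the corners of a small closed triangle $H(t)$ that is a connected component of the set of points of depth $0$. Follow $H(t)$ up to the first time $t_1$ that is critical, or at which a corner reaches an endpoint of one of its two bases, or at which $H(t)$ meets the image of a fourth tetrahedron $D$. The triangle does not degenerate, since $f_{abc}\neq0$, and it remains a connected component until $t_1$. So the triangles that come from different events are disjoint while they are being followed.

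If $t_1$ is critical, we charge the event to a corner of $H$ just before $t_1$. By Lemma~\ref{lem:fat} this accounts for $O(n^{2+\eps})$ events. A given crossing point reaches an endpoint of one of its bases $O(1)$ times, which accounts for $O(n^2)$ events.

In the remaining case, $H(t_1)\subset W$, and the convex polygons $H(t_1)$ and $S_D(t_1)$ meet but have disjoint interiors. So a corner of one lies on the boundary of the other. Suppose first that the projection of a vertex of $D$ lies on a side of $H(t_1)$. By (G3) it is not at a corner. By (G1), the vertex and the edge determine $t_1$, and then they determine the triangle. This accounts for $O(n^2)$ events.

Otherwise a corner, say that of $\{a,b\}$, lies on the base of an edge $d$ of $D$. Then $a,b,d$ form a free event at time $t_1$, at which $\{a,b\}$ dives towards the future. This event is good. If it were not, $\{a,d\}$ would also dive towards the future. Just before $t_1$, the crossing point of $\sigma_a$ and $\sigma_d$ would then be near the corner and on the outer side of $\sigma_b$. It would belong to $H(t)$, contrary to the choice of $t_1$. We charge this good event, which is charged at most once through each of its three pairs.
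\end{proof}

\subsection{Proof of Theorem~\ref{th:free}}\label{sec:free}

We let the viewpoint slide along each edge in turn, as is customary for lines missing polyhedra~\cite{BEG,HS,Pel}. By Section~\ref{sec:meaning}, it suffices to count the free lines that touch four different tetrahedra of a generic scene, each at a single point of an edge. The four points are distinct, because the edges are skew.

Orient such a line, and let $e$ be the first edge that it touches. Remove the tetrahedron of $e$, and let $\lambda$ be the line supporting $e$. The remaining tetrahedra are generic together with $\lambda$. The ray that starts at the first contact point and passes through the other three is an outline event along $\lambda$. There are $6n$ choices for $e$, so Theorem~\ref{th:moving} gives $O(n^{3+\eps})$ lines. \qed

\medskip
\noindent\textbf{Remark.}
The part of the line before its first contact plays no role, so the same bound holds for free rays that touch four edges. The reduction also shows that the exponent $2$ in Theorem~\ref{th:moving} cannot be lowered, since that would contradict Theorem~\ref{th:lower} for cubes.

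\subsection{Proof of Theorem~\ref{th:lower}}\label{sec:lower}

We first work with horizontal unit disks and unit squares, and thicken them at the end. A non-horizontal line is written $\{(p+zq,z):z\in\R\}$ with $p,q\in\R^2$. For these flat objects, a free quadritangent is a line that passes through the boundaries of exactly four of them, away from corners, and misses the others. The four equations must have independent differentials in $(p,q)$.

The construction has three families of $m$ objects. Seen from above, the objects of the first family nearly coincide, and they take turns on the outline as the direction changes. The second family crosses this outline at $2m$ points. This creates about $2m^2$ curves of lines tangent to three objects, and all these curves are close to each other. Each object of the third family, placed far away, cuts all of them.

\paragraph{Disks.}
Let $\delta>0$ be small. We use the following unit disks, for $1\leq i,j,k\leq m$.
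\begin{itemize}
\item $C_i$ is at height $-i$ and has center $(0,-\delta i^2/(2m))$.
\item $B_j$ is at height $0$, and its center $b_j$ has norm slightly less than $2$ and does not depend on $\delta$. We choose the centers so that the $B_j$ meet the unit circle in pairwise disjoint closed arcs, made of points $(\sin\psi,\cos\psi)$ with $|\psi|\leq1/(100m)$.
\item $A_k$ is at height $1/\delta$ and has center $a_k=(3k,3/2)$.
\end{itemize}
Let $u=(\sin\psi,\cos\psi)$ be an endpoint of the arc of some $B_j$. There are $2m$ choices for $u$. Substitute $p=u+\delta v$ and $q=\delta y$, with new unknowns $v,y\in\R^2$, and put $s=y_2+y_1\tan\psi$.

A line misses the disk of center $c$ at height $z$ if $|p+zq-c|^2-1$ is positive, and passes through its boundary if this function vanishes. For $B_j$ and for the disks $C_l$, divide the function by $2\delta$. The resulting functions are polynomials in $(v,y,\delta)$, and at $\delta=0$ they are
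\[
B_j:\ \langle u-b_j,v\rangle,\qquad
C_l:\ \langle u,v\rangle-\Bigl(ls-\frac{l^2}{2m}\Bigr)\cos\psi,\qquad
A_k:\ |u+y-a_k|^2-1 .
\]
For the other disks of the second family, the functions are positive constants at $\delta=0$.

Fix $i\leq m-1$ and $k\leq m$, and require the functions of $B_j$, $C_i$, $C_{i+1}$ and $A_k$ to vanish at $\delta=0$. Subtracting those of $C_i$ and $C_{i+1}$ gives
\[
s=s_i:=\frac{2i+1}{2m}\in(0,1),
\]
which is a line in the $y$-plane. Its distance from $a_k-u$ is at most
\[
\bigl|\tfrac32-\cos\psi+(3k-\sin\psi)\tan\psi-s_i\bigr|<0.6 .
\]
So it crosses the circle $|u+y-a_k|=1$ transversally, at two points. For each of them, the two remaining equations determine $v$, because $u$ and $u-b_j$ are linearly independent. We thus obtain two solutions, each with a non-singular Jacobian matrix.

All other functions are positive at these solutions. For the third family, this holds because the centers are at least $3$ apart. For the first, it holds because $ls_i-l^2/(2m)$ is maximized over the integers exactly at $l=i$ and $l=i+1$. By the implicit function theorem, for small $\delta$ we obtain $2m\cdot(m-1)\cdot m\cdot2$ distinct free quadritangents.

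\paragraph{Squares.}
Keep the same heights. Let $C_i$ be $[-\frac12,\frac12]\times[-1,0]$ translated by $(0,-\delta i^2/(2m))$, and let $A_k=[3k,3k+1]\times[0,1]$. Let $B_j$ be the unit square with diagonals parallel to the axes and with lowest corner $(\frac j{4m},-\frac1{20m})$. The squares $B_j$ meet the first axis in disjoint intervals, whose endpoints $u=(\frac j{4m}\pm\frac1{20m},0)$ lie in $(0,0.3]\times\{0\}$.

Make the same substitution. At $\delta=0$, the equations for $C_l$ become $v_2=ly_2-l^2/(2m)$, so those for $C_i$ and $C_{i+1}$ give $y_2=s_i$ and determine $v_2$. The equation for $B_j$ is $v_1=\pm v_2$. The equation for $A_k$ is $u_1+y_1=3k$ or $u_1+y_1=3k+1$. These linear systems are non-singular, and the other squares are missed for the same reasons as before. We again obtain $4m^2(m-1)$ free quadritangents. For each of them $0<y_2<y_1$, so $q$ is not parallel to any side of a square.

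\paragraph{Thickening.}
The quadritangents persist when their defining functions undergo a small $C^1$ perturbation. We may therefore move the heights slightly to make them pairwise distinct. Now multiply all heights by a large number $M$, and write lines as $\{(p+zq,Mz):z\in\R\}$.

Replace each disk by the unit ball with the same center $(c,Mz)$. With $w=p+zq-c$, the squared distance from this center to the line is
\[
|w|^2-\frac{\langle w,q\rangle^2}{M^2+|q|^2}.
\]
As $M\to\infty$, this tends to $|w|^2$ in the $C^1$ sense on bounded sets of $(p,q)$. So all the quadritangents persist for large $M$.

Replace each square by the unit cube that has it as bottom face. Since $q$ is not parallel to the side that was touched, a nearby line touches the cube exactly when it meets a specific one of the two horizontal edges over that side. Its equation is the former one, with $z$ unchanged or replaced by $z+1/M$. So the quadritangents persist in this case too.

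In both cases the objects are pairwise disjoint for large $M$, since their heights are distinct. \qed

\section{Conclusion}\label{sec:concl}

For polyhedral scenes, the largest outline and free-line complexities require thin objects. As soon as each edge has a fat piece of solid behind it, the outline changes a near-quadratic number of times along a line, and the free lines have near-cubic complexity. Making the objects congruent, disjoint and far apart does not lower the exponent $3$. The same is true for balls, where Theorem~\ref{th:lower} shows that the bound of~\cite{AAKS} is tight up to the factor $n^\eps$.

Two extensions are not covered by our proof. The first is a viewpoint moving on an algebraic curve of bounded degree. The proof of Lemma~\ref{lem:main} does not depend on the path being straight, but Lemma~\ref{lem:bad} uses the fact that three edges are seen concurrent at most twice. The second is a near-cubic bound for curved fat bodies of constant description complexity, which would also contain Rubin's theorem on balls. We do not know whether the factors $n^\eps$ can be replaced by powers of $\log n$.

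\end{document}
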